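\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\df}{def}

\title{Linear-Time Computation of Welzl Orders\\ with Worst-Case Optimal Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
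\maketitle

\begin{abstract}
A Welzl order arranges the ground set of a set system $\cS=(U,\cF)$ so that every set is a union of few intervals. Let $n=|U|$ and $\|\cS\|=n+\sum_{X\in\cF}|X|$. When both the primal and the dual shatter function are at most $ck$, a randomized algorithm of Dreier and Kuske finds an order with crossing number $\Oh(c^5\log^2c\,\log n)$ in expected time $\Oh(\|\cS\|\log\|\cS\|)$.

We give a deterministic algorithm that runs in time $\Oh(\|\cS\|)$ and achieves crossing number $\Oh(c\log c\,\log n)$. It requires only the bound on the dual shatter function and does not need to know $c$. We prove that this crossing number is optimal in both $c$ and $n$ for all large $c$ and all $n\ge c^2$. For dual shatter function $\Oh(k^d)$ with $d>1$, we obtain the classical bound $\Oh(n^{1-1/d})$ in expected time $\Oh(\|\cS\|)$, and $\Oh(n^{1-1/d}\log n)$ in deterministic time $\Oh(\|\cS\|)$. As an application, graphs of linear neighborhood complexity have compact neighborhood covers of logarithmic overlap that can be found deterministically in linear time.
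\end{abstract}

\section{Introduction}

Let $\cS=(U,\cF)$ be a set system on $n=|U|$ elements. A set $X\in\cF$ \emph{crosses} a pair of elements if it contains exactly one of them. The \emph{crossing number} of a total order on $U$ is the largest number of consecutive pairs crossed by a single set of $\cF$. Orders for which this number is small are called \emph{Welzl orders}. They originate in range searching~\cite{Wel88,CW89} and are now also a standard tool in algorithmic and structural graph theory.

How small the crossing number can be made depends on the \emph{dual shatter function}. Its value $\pi^*_\cF(k)$ is the largest number of nonempty cells in the Venn diagram of at most $k$ sets of $\cF$. The \emph{primal shatter function} $\pi_\cF(k)$ is the largest number of distinct traces $X\cap Y$, $X\in\cF$, on a set $Y$ of at most $k$ elements. Combining the reweighting method of Chazelle and Welzl with Haussler's packing lemma gives the following; see~\cite[Appendix~A]{BDSZ25} for a treatment that includes $d=1$.

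\begin{theorem}[\cite{Wel88,CW89,Hau95}]\label{thm:welzl}
If $\pi^*_\cF(k)=\Oh(k^d)$, then $U$ has an order with crossing number $\Oh(n^{1-1/d})$ when $d>1$, and $\Oh(\log n)$ when $d=1$.
\end{theorem}

We show that these bounds can be attained in time linear in the input size $\|\cS\|=|U|+\sum_{X\in\cF}|X|$.

\paragraph*{Prior work}
The reweighting algorithm of Chazelle and Welzl~\cite{CW89} is deterministic and takes time $\Oh(n^3|\cF|)$. Har-Peled~\cite{HP09} gave an alternative based on linear programming, and Ducoffe, Habib, and Viennot~\cite{DHV20} gave a faster deterministic algorithm with a weaker, sublinear crossing bound. Csik\'os and Mustafa work with a membership oracle. For $d>1$ they achieve $\Oh(n^{1-1/d})$ crossings in expected time $\widetilde\Oh(|\cF|n^{2/d}+n^{2+2/d})$~\cite{CM21}. Very recently, they achieved $\widetilde\Oh(n^{1-1/d})$ crossings in expected time $\widetilde\Oh(|\cF|n+n^2)$~\cite{CM26}. Here $\widetilde\Oh$ hides logarithmic factors.

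The closest predecessor of this paper is the work of Dreier and Kuske~\cite{DK26}. They assume that \emph{both} shatter functions are at most $ck$. Given $c$, their randomized algorithm computes an order with crossing number $\Oh(c^5\log^2c\,\log n)$ in expected time $\Oh(\|\cS\|\log\|\cS\|)$, and a simpler variant gives $12c^2\log^2n$ crossings. As they observe, cographs show that the factor $\log n$ is necessary~\cite{CG14}. For two shatter functions in $\Oh(k^d)$, their approach gives $\Oh(n^{1-1/d^2}\log^2n)$ crossings; see the discussion in~\cite{CM26}.

Fast algorithms are also known for related objectives that do not bound the crossings of each individual set. These include orders with few crossings on average~\cite{DKP24} and sd-degeneracy sequences, which Bonnet, Duron, Pilipczuk, Soko{\l}owski, and Toru\'nczyk~\cite{BDPST26} compute in expected linear time.

\paragraph*{Our contribution}
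Our main result improves the theorem of Dreier and Kuske in both running time and crossing number. It also dispenses with randomness, with the primal hypothesis, and with the knowledge of $c$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a set system $\cS=(U,\cF)$ and computes an order on $U$ in time $\Oh(\|\cS\|)$. If $c\ge2$ and $\pi^*_\cF(k)\le ck$ for all $k\ge1$, then this order has crossing number at most
\[
1+160\,c\log c\,\log n .
\]
\end{theorem}

The constant in the running time is absolute, so $c$ may grow with $n$. One might expect the factor $\log c$ to be an artifact of the analysis, and the true bound to be $\Oh(c\log n)$. This is false, even under the stronger hypothesis of~\cite{DK26}.

\begin{theorem}\label{thm:lower}
There are absolute constants $c_0,\gamma>0$ such that for all $c\ge c_0$ and all integers $n\ge c^2$ there is a set system with $n$ elements, at most $n$ sets, and $\pi_\cF(k),\pi^*_\cF(k)\le ck$ for all $k\geq 1$, on which every order has crossing number at least $\gamma\, c\log c\,\log n$.
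\end{theorem}

We then turn to the remaining range of Theorem~\ref{thm:welzl}.

\begin{theorem}\label{thm:poly}
Fix $c\ge2$ and $d>1$. Given a set system $\cS=(U,\cF)$ with $\pi^*_\cF(k)\le ck^d$ for all $k\ge1$, one can compute
\begin{enumerate}
\item[(a)] an order with crossing number $\Oh_d(c^{1/d}n^{1-1/d}\log n)$ in deterministic time $\Oh(\|\cS\|)$;
\item[(b)] an order with crossing number $\Oh_{c,d}(n^{1-1/d})$ in expected time $\Oh_{c,d}(\|\cS\|)$.
\end{enumerate}
\end{theorem}

In part~(b) the crossing bound always holds, and only the running time is random. The bound is tight for every integer $d\ge 2$. Indeed, in the grid $\{1,\dots,q\}^d$ each of the $q^d-1$ consecutive pairs of an order is crossed by one of the $dq$ sets $\{x:x_i\le j\}$. In the oracle model, all our algorithms can be run in time $\Oh(n|\cF|)$, in expectation for part~(b), by first listing the incidences. We do not know whether part~(b) can be made deterministic in linear time.

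Theorem~\ref{thm:main} keeps the outer scheme of~\cite{DK26}: partition the elements, continue with one representative per class, and reinsert the others at the end. It has two new ingredients. The first is a single greedy pass over the sets, which refines the partition only by those sets that are far from being a union of classes. The second is a schedule that holds back elements of high degree until few elements are left, so that all passes together take linear time.

Since the algorithm has no parameters, it also approximates the best order of an arbitrary set system.

\begin{corollary}\label{cor:approx}
If $\cS$ has an order with crossing number at most $\kappa$, where $\kappa\ge1$, then the algorithm of Theorem~\ref{thm:main} returns one with crossing number $\Oh(\kappa\log(\kappa+1)\log n)$.
\end{corollary}

\paragraph*{Applications in structural graph theory}
The closed neighborhoods $N[v]$ of a graph $G$ form a self-dual set system. Its shatter function $\pi_G$ is the \emph{neighborhood complexity} of $G$. A \emph{compact neighborhood cover} of $G$ is a family of vertex sets, each inducing a subgraph of diameter at most $4$, such that every closed neighborhood is contained in one of them. Its \emph{overlap} is the largest number of members that share a vertex. Together with the construction of covers from orders in~\cite{ms}, Theorem~\ref{thm:main} gives the following.

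\begin{corollary}\label{cor:graph}
Let $G$ have $n$ vertices and $m$ edges, and let $\pi_G(k)\le ck$ for all $k\ge1$, where $c\ge2$. In deterministic time $\Oh(n+m)$, and without knowing $c$, one can compute a vertex order with crossing number $\Oh(c\log c\,\log n)$ and a compact neighborhood cover with overlap $\Oh(c\log c\,\log n)$.
\end{corollary}

Both quantities are thus $\Oh(\log n)$ on classes of bounded expansion~\cite{RVS19}, on classes of bounded twin-width~\cite{BFLP24}, and on all small hereditary classes~\cite{SZZ26}. On monadically dependent classes, which have almost linear neighborhood complexity~\cite{DMMPT26}, they are $\Oh_\varepsilon(n^\varepsilon)$ for every $\varepsilon>0$. The cover computation is the only randomized step in the $\Oh(n^{3+\varepsilon})$-time model checking algorithm for monadically stable classes outlined in~\cite{DK26}, and Corollary~\ref{cor:graph} is a deterministic replacement for it.

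\section{Preliminaries}\label{sec:prelims}

The symbols $\log$ and $\ln$ denote the binary and the natural logarithm. We assume $n\ge2$ and work on a word RAM with words of $\Theta(\log\|\cS\|)$ bits. The elements are numbered $1,\dots,n$, and the sets are given as lists.

As in~\cite{DK26}, we view $\cS$ as its incidence graph $(A,B,E)$ with $A=U$ and $B=\cF$. We write $N(\cdot)$ for neighborhoods in this graph and $\pi^*$ for $\pi^*_\cF$. The adjacency lists of both sides are built once, in time $\Oh(\|\cS\|)$. The \emph{weight} of $a\in A$ is $w(a)=1+|N(a)|$, and $w(Q)=\sum_{a\in Q}w(a)$ for $Q\subseteq A$. Thus $w(A)=\|\cS\|$.

\paragraph*{Twin partitions and defects}
Let $Q\subseteq A$ be nonempty and let $K\subseteq B$. The \emph{twin partition of $Q$ over $K$} places $a$ and $a'$ in the same class when $N(a)\cap K=N(a')\cap K$. It has at most $\pi^*(|K|)$ classes, where $\pi^*(0)=1$.

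For any partition $\cP$ of $Q$ and any $b\in B$, the \emph{defect} of $b$ is
\[
\df_\cP(b)=\sum_{P\in\cP}\min\bigl\{|P\cap N(b)|,\ |P\setminus N(b)|\bigr\}.
\]
This is the Hamming distance from $N(b)\cap Q$ to the nearest union of classes. It is the error of the majority predictor in Haussler's work~\cite{Hau95}, and a related notion appears under the same name in~\cite{SZZ26}. The \emph{defect of $\cP$} is $\max_b\df_\cP(b)$. Refining a partition never increases a defect, because $\min\{x,y\}+\min\{x',y'\}\le\min\{x+x',y+y'\}$.

To \emph{refine $\cP$ by $b$} is to replace each class $P$ by the nonempty sets among $P\cap N(b)$ and $P\setminus N(b)$. We use the usual partition refinement structure~\cite{PT87}, in which classes are doubly linked lists with stored sizes and each vertex points to its class. One scan of $N(b)\cap Q$ finds all nonzero values $|P\cap N(b)|$. Hence, given this list, computing $\df_\cP(b)$ and refining by $b$ both take time $\Oh(1+|N(b)\cap Q|)$.

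\paragraph*{Relation between defects and Welzl orders}
A twin can be inserted next to its representative without creating crossings~\cite{Wel88,DK26}. For general partitions, the defect bounds the cost of such insertions.

\begin{lemma}\label{lem:expand}
Let $Q\subseteq A'\subseteq A$, let $\cP$ be a partition of $Q$, and let $R$ consist of one representative of each class. Take an order on $(A'\setminus Q)\cup R$ and insert the other members of each class directly after its representative. Then the number of consecutive pairs crossed by any $b\in B$ grows by at most $2\df_\cP(b)$.
\end{lemma}

\begin{proof}
We insert the classes one at a time. Let $P=\{p_1,\dots,p_s\}$ with $s\geq2$ be inserted in this order, where $p_1$ is the representative. Let $y$ be the old successor of $p_1$, if there is one. The pair $(p_1,y)$ is replaced by $(p_1,p_2),\dots,(p_{s-1},p_s),(p_s,y)$. If $b$ crosses $(p_s,y)$, then it crosses $(p_1,y)$ or $(p_s,p_1)$. So the increase is at most the number of crossed pairs in the cyclic sequence $p_1,\dots,p_s,p_1$. Each of these pairs contains a vertex from the smaller of $P\cap N(b)$ and $P\setminus N(b)$, and each vertex lies in two pairs.
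\end{proof}

\section{The deterministic algorithm}\label{sec:algorithm}

Algorithm~\ref{alg:main} divides $A$ into batches by weight and processes them starting with the vertices of lowest weight. In each iteration it adds one batch to the surviving representatives and shrinks the resulting set with the subroutine \textsc{Sweep}. The threshold $t$ of this subroutine is found by doubling.

\begin{algorithm}[htbp]
\caption{The algorithm of Theorem~\ref{thm:main}.}\label{alg:main}
\smallskip
\textbf{Input.} A set system $(A,B,E)$ with $n=|A|\ge2$.

\textbf{Output.} An order on $A$.

\smallskip
\textbf{Subroutine} $\textsc{Sweep}(Q,t)$. Start with $\cP=\{Q\}$. Consider each $b\in B$ that has a neighbor in $Q$ once, in any order. If $\df_\cP(b)>t$, then \emph{select} $b$ and refine $\cP$ by $b$. At the end, return $\cP$.

\begin{enumerate}
\item \textbf{Batching.} Sort $A$ by nonincreasing weight and set $s_1=1$. For $j=1,2,\dots$, let $I_j$ consist of the next $s_j$ vertices, or of all remaining vertices if there are fewer. Call $I_j$ \emph{light} if $w(I_j)\le w(A)/\log n$. Set $s_{j+1}=2s_j$ if $I_j$ is light, and $s_{j+1}=s_j$ otherwise. Let $I_r$ be the last nonempty batch.

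\item \textbf{Main loop.} Set $R\gets\emptyset$ and $t\gets1$. For $j=r,r-1,\dots,2$:
\begin{enumerate}
\item \textbf{Partitioning.} Set $Q_j=R\cup I_j$ and $\cP_j\gets\textsc{Sweep}(Q_j,t)$.
\item \textbf{Checking progress.} If $|\cP_j|>s_{j-1}$, the sweep has \emph{failed}. In that case double $t$ and return to~(a).
\item \textbf{Bookkeeping.} Store $\cP_j$ and replace $R$ by a set of representatives of its classes.
\end{enumerate}

\item \textbf{Reconstruction.} Order $R\cup I_1$ arbitrarily. For $j=2,\dots,r$, insert the other members of each class of $\cP_j$ directly after its representative. Return the resulting order.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:time} below shows that Algorithm~\ref{alg:main} runs in linear time on every input. Theorem~\ref{thm:crossing} gives the bound on the crossing number.
\end{proof}

\subsection{Bounding the number of selected sets}

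The following lemma is the core of the argument. It holds for arbitrary set systems.

\begin{lemma}\label{lem:sweep}
Let $Q\subseteq A$ be nonempty and let $t\ge1$ be an integer. Then $\textsc{Sweep}(Q,t)$ runs in time $\Oh(w(Q))$ and returns the twin partition of $Q$ over the set $K$ of selected vertices. This partition has defect at most $t$, and
\[
|K|\le|Q|\cdot\frac{1+\ln t}{t}.
\]
\end{lemma}

\begin{proof}
By scanning the lists $N(a)$ for $a\in Q$, we obtain all nonempty lists $N(b)\cap Q$ in time $\Oh(w(Q))$. We store them in a global array indexed by $B$, which is initialized once and of which only the touched entries are cleared after a call. Processing these lists also takes time $\Oh(w(Q))$.

By construction, the output is the twin partition over $K$. Right after $b$ is considered, its defect is $0$ if it was selected and at most $t$ otherwise. Later refinements do not increase it. Vertices without a neighbor in $Q$ have defect $0$.

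It remains to bound $|K|$. A \emph{split} is the replacement of one class by two nonempty parts, and its \emph{size} is the cardinality of the smaller part. Fix an integer $\sigma\ge1$. We claim that for every class $P$ arising during the sweep, at most $\max\{0,|P|/\sigma-1\}$ splits of size at least $\sigma$ take place inside $P$, counting the split of $P$ itself.

We use induction on $|P|$. The claim is clear if $P$ is never split, so let $P$ be split into $P_1$ and $P_2$. If both parts have at least $\sigma$ vertices, the count is at most
\[
1+(|P_1|/\sigma-1)+(|P_2|/\sigma-1)=|P|/\sigma-1.
\]
If, say, $|P_1|<\sigma$, then neither this split nor any split inside $P_1$ is counted, and the bound for $P_2$ applies. This proves the claim. In particular, the whole sweep performs at most $|Q|/\sigma$ splits of size at least $\sigma$.

When $b$ is selected, the sizes of the splits it causes add up to its current defect, which exceeds $t$. If each size is capped at $t$, the sum is still at least $t$. Therefore
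\[
t|K|\le\sum_{\text{splits}}\min\{\text{size},t\}
=\sum_{\sigma=1}^{t}\#\{\text{splits of size at least }\sigma\}
\le\sum_{\sigma=1}^t\frac{|Q|}{\sigma}\le|Q|(1+\ln t).\qedhere
\]
\end{proof}

\subsection{Bounding the number of iterations}

The batch sizes serve two purposes. There are few batches, which keeps the crossing number small. Each batch with $s_j\geq2$ also has small weight, which makes failed sweeps cheap.

\begin{lemma}\label{lem:batches}
We have $r-1\le2\log n$. Moreover, for $2\le j\le r$:
\begin{enumerate}
\item[(i)] $|Q_j|\le2s_j\le4s_{j-1}$ and $w(Q_j)\le2w(I_j)$;
\item[(ii)] if $s_j\ge2$, then $w(I_j)\le2w(A)/\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fewer than $\log n$ batches are not light, since their weights add up to at most $w(A)$. Every batch $I_j$ with $j<r$ has exactly $s_j$ vertices. If $p$ of these batches are light, their sizes are $1,2,\dots,2^{p-1}$. Hence $2^p-1\le n-1$ and $p\le\log n$. This gives $r-1\le2\log n$.

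For (i), note that $R$ is empty at the start of iteration $r$. At the start of an iteration $j<r$, the previous check ensures $|R|\le s_j=|I_j|$. Moreover, $R\subseteq I_{j+1}\cup\dots\cup I_r$, so no vertex of $R$ weighs more than a vertex of $I_j$. Hence $w(R)\le w(I_j)$.

For (ii), let $I_i$ be the last light batch with $i<j$. It exists because $s_j\ge2$. Then $|I_j|\le s_j=2|I_i|$, and no vertex of $I_j$ weighs more than a vertex of $I_i$. Thus $w(I_j)\le2w(I_i)\le 2w(A)/\log n$.
\end{proof}

\subsection{Runtime analysis}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} runs in time $\Oh(\|\cS\|)$ on every set system.
\end{theorem}

\begin{proof}
Batching takes linear time with bucket sort. Each iteration has one successful sweep. By Lemmas~\ref{lem:sweep} and~\ref{lem:batches}(i), these sweeps and the bookkeeping take total time $\Oh(\sum_jw(I_j))=\Oh(w(A))$.

A failed sweep produces at least two classes, so it selects some vertex. Since every defect is at most $|Q_j|/2$, this forces $1\le t<|Q_j|/2$, which has two consequences. First, $t<n/2$. As $t$ doubles after each failure and is never reset, there are at most $\log n$ failures in the whole run. Second, $|Q_j|>2$, and so $s_j\ge2$. By Lemma~\ref{lem:batches}, the failed sweep then takes time $\Oh(w(A)/\log n)$. All failures together therefore cost $\Oh(w(A))$.

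The reconstruction inserts each vertex into a linked list at most once, and reading the stored partitions takes time $\Oh(\sum_j|Q_j|)=\Oh(w(A))$.
\end{proof}

\subsection{Bounding the crossing number}

\begin{theorem}\label{thm:crossing}
If $c\ge2$ and $\pi^*(k)\le ck$ for all $k\ge1$, then the output of Algorithm~\ref{alg:main} has crossing number at most $1+160\,c\log c\,\log n$.
\end{theorem}

\begin{proof}
Put $t_0=20c\log c$. With $x=\log c\ge1$ we have
\[
1+\ln t_0=1+\ln20+x\ln2+\ln x\le4+x+(x-1)\le5x.
\]
The function $(1+\ln t)/t$ is nonincreasing for $t\ge1$, so it is at most $1/(4c)$ for all $t\ge t_0$. By Lemma~\ref{lem:sweep}, a sweep with $t\ge t_0$ selects at most $|Q_j|/(4c)$ vertices. It thus returns at most $\max\{1,|Q_j|/4\}\le s_{j-1}$ classes and does not fail. Hence $t<2t_0$ throughout the run, and every stored partition has defect less than $2t_0$.

After the main loop, $|R\cup I_1|\le2$, so the initial order has at most one crossing. By Lemma~\ref{lem:expand}, each of the $r-1\le2\log n$ reconstruction steps adds at most $4t_0$ crossings for any fixed $b$. The total is at most $1+8t_0\log n$.
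\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Any $k$ sets cut an order of crossing number at most $\kappa$ into at most $\kappa k+1$ intervals, each of which lies in one cell of their Venn diagram. So Theorem~\ref{thm:main} applies with $c=\kappa+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Theorem~\ref{thm:main} provides the order. Let $\kappa$ be its crossing number. We recall the construction of~\cite{ms}. Greedily cut the order, from left to right, into maximal intervals $I$ that are contained in some closed neighborhood, and output the sets $N[I]=\bigcup_{v\in I}N[v]$. By maintaining $\bigcap_{v\in I}N[v]$ for the growing interval, this takes time $\Oh(n+m)$.

Every closed neighborhood lies in an output set. If $I\subseteq N[z]$, then $z\in N[I]$, and every vertex of $N[I]$ has distance at most $2$ from $z$ inside $N[I]$. Finally, suppose that $u\in N[I]$ and that $I$ is followed by a vertex $v$. Then $N[u]$ meets $I$ but does not contain $I\cup\{v\}$. So $N[u]$ crosses a consecutive pair whose first vertex lies in $I$. Hence the overlap is at most $\kappa+1$.
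\end{proof}

\section{A matching lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} in two steps. We first build a family of sets that are far apart but have few traces. We then place a copy of this family at every inner node of a tree.

\subsection{Construction of the gadget}

\begin{lemma}\label{lem:gadget}
Let $h$ be a sufficiently large even integer, let $q=2^h$, and let $\FF$ be the field with $q$ elements. There are a family $\cG$ of at most $2q^{5/2}$ subsets of $\FF$ and numbers $\rho(Y)$, $Y\in\cG$, such that:
\begin{enumerate}
\item[(i)] $2\le\rho(Y)\le|Y|$, and $|Y\symdiff Y'|\ge\rho(Y)$ for all distinct $Y,Y'\in\cG$;
\item[(ii)] $\sum_{Y\in\cG}\rho(Y)\ge hq^3/16$;
\item[(iii)] for every $Z\subseteq\FF$ there are at most $9q^2|Z|/h$ distinct nonempty sets $Y\cap Z$ with $Y\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le j\le h/2$, fix a surjective $\FF_2$-linear map $\varphi_j\colon\FF\to\FF_2^j$. For every $\alpha\in\FF\setminus\{0\}$ and $y\in\FF_2^j$, call $\{x\in\FF:\varphi_j(\alpha x)=y\}$ a \emph{block of level $j$}. Blocks are counted with multiplicity. Level $j$ has $(q-1)2^j$ blocks, each of size $q/2^j\ge\sqrt q$. Every point lies in $q-1$ blocks of level $j$. Two distinct points $x,x'$ lie together in $q/2^j-1$ of them, one for each $\alpha\ne0$ with $\varphi_j(\alpha(x-x'))=0$.

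From each block $T$, independently draw $q$ uniformly random subsets $Y\subseteq T$, and set $\rho(Y)=|T|/4\geq2$. Let $\cG$ consist of all these sets. The number of draws is at most $q^2\sum_{j\le h/2}2^j\le2q^{5/2}$.

Let $Y$ be drawn from $T$, and let $Y'$ be another draw or the empty set. Then $|(Y\symdiff Y')\cap T|$ is binomial with parameters $|T|$ and $1/2$. By Hoeffding's inequality, it is less than $|T|/4$ with probability at most $e^{-|T|/8}\le e^{-\sqrt q/8}$. There are $\Oh(q^5)$ such pairs, so for large $h$ some outcome avoids all these events. Fix such an outcome. Its draws are distinct and satisfy~(i). Each level contributes $(q-1)q^2/4\ge q^3/8$ to the sum of the $\rho(Y)$, which gives~(ii).

For (iii), let $k=|Z|\geq1$. Call a block \emph{crowded} if it contains more than $h/2$ points of $Z$. A crowded block contains at least $h^2/4$ ordered pairs of distinct points of $Z$, and each such pair lies in fewer than $q/2^j$ blocks of level $j$. With $\zeta=2k/h$, level $j$ therefore has at most $q\min\{2^j,\zeta^22^{-j}\}$ crowded blocks. Summing separately over $2^j\le\zeta$ and $2^j>\zeta$, we get at most $4q\zeta=8qk/h$ crowded blocks in total. Each has $q$ draws, so they account for at most $8q^2k/h$ traces.

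At most $kqh/2$ other blocks meet $Z$. Each of them contains at most $h/2$ points of $Z$ and thus accounts for at most $2^{h/2}=\sqrt q$ traces. For large $h$ we have $khq^{3/2}/2\le q^2k/h$, and (iii) follows.
\end{proof}

\subsection{Placing gadgets on a tree}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h$ be the largest even integer with $20\cdot4^h/h\le c$, and let $q=2^h$. If $c_0$ is large, then Lemma~\ref{lem:gadget} applies. By maximality of $h$ we have $c\le320q^2/h\le q^3$, and hence
\begin{equation}\label{eq:q}
c\log c\le960q^2 .
\end{equation}
Moreover, $n\ge c^2\ge q^3$. Thus $H=\lfloor\log_qn\rfloor-2$ is positive and satisfies $H\ge(\log n)/(4h)$.

The elements of our set system are the pairs $(v,Y)$, where $v$ is a word over $\FF$ of length $|v|<H$ and $Y\in\cG$. We say that $(v,Y)$ \emph{sits at} $v$. For each word $x\in\FF^H$ there is a set
\[
X_x=\{(v,Y): x\text{ begins with }vz\text{ for some }z\in Y\}.
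\]
There are at most $q^H\le n$ sets and at most $2q^{H-1}\cdot2q^{5/2}\le q^{H+2}\le n$ elements. We reach exactly $n$ elements by adding elements that lie in no set. These can be ignored below: our counts include the empty trace, and deleting elements from an order never increases its crossing number.

\emph{Primal shatter function.} Fix $k$ elements and a word $x\in\FF^H$. Let $v$ be the longest prefix of $x$ at which one of the elements sits, and let $z$ be the next letter of $x$. The word $vz$ determines the trace of $X_x$ on the $k$ elements. If there is no such $v$, the trace is empty. So there are at most $qk+1\le ck$ traces.

\emph{Dual shatter function.} Fix a set $L$ of $k$ words in $\FF^H$. The trace of an element $e$ is $\{x\in L:e\in X_x\}$. The prefixes of the words in $L$ form a rooted tree with $k$ leaves. Elements that do not sit at a node of this tree have empty trace. For an inner node $v$ of the tree, let $k_v$ be its number of children.

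If $k_v=1$, then the trace of an element at $v$ is either empty or the set of all leaves below $v$. These leaf sets form a laminar family, so there are at most $2k-1$ of them. If $k_v\ge2$, then the elements at $v$ have at most $9q^2k_v/h$ nonempty traces by Lemma~\ref{lem:gadget}(iii). Since $\sum_v(k_v-1)=k-1$, the values $k_v\ge2$ add up to at most $2k$. The number of traces is thus at most
\[
1+(2k-1)+18q^2k/h\le20q^2k/h\le ck .
\]

\emph{Crossing number.} Choose $x\in\FF^H$ uniformly at random. For $e=(v,Y)$, put $\delta(e)=\rho(Y)\,q^{-|v|-1}$. We claim that for distinct elements $e=(v,Y)$ and $e'=(v',Y')$,
\begin{equation}\label{eq:sep}
\Pr[X_x\text{ crosses }(e,e')]\ge\tfrac12\max\{\delta(e),\delta(e')\}.
\end{equation}
Assume that $\delta(e)\ge\delta(e')$. Since all values of $\rho$ lie between $2$ and $q$, this implies $|v|\le|v'|$. For each letter $z$, the word $x$ begins with $vz$ with probability $q^{-|v|-1}$. If $v=v'$, then each of the at least $\rho(Y)$ letters $z\in Y\symdiff Y'$ yields a crossing. If $v\ne v'$, then there is at most one letter $z$ for which a word can begin with both $vz$ and $v'$. Each of the other letters $z\in Y$ yields $e\in X_x$ and $e'\notin X_x$, and there are at least $|Y|-1\ge\rho(Y)/2$ of them. This proves~\eqref{eq:sep}.

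Now take any order and sum~\eqref{eq:sep} over its consecutive pairs. The right-hand side is at least $(\delta(e)+\delta(e'))/4$, and every element lies in some consecutive pair. So the expected number of pairs crossed by $X_x$ is at least
\[
\frac14\sum_e\delta(e)=\frac{H}{4q}\sum_{Y\in\cG}\rho(Y)\ge\frac{Hhq^2}{64}\ge\frac{q^2\log n}{256}.
\]
Some set attains this value, and~\eqref{eq:q} completes the proof.
\end{proof}

The incidence graph of this set system has at most $2n$ vertices and neighborhood complexity at most $(2c+1)k$. Every order of its vertices induces an order of the elements with no larger crossing number. Hence the crossing bound in Corollary~\ref{cor:graph} is tight as well.

\section{Sampling and polynomial shatter functions}\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Throughout this section, $c\ge2$ and $d>1$ are fixed, and $\pi^*(k)\le ck^d$ for all $k\geq1$. We assume that the numerical parameters derived from $c$ and $d$ can be evaluated in constant time, and that a uniformly random integer below a word-sized bound can be drawn in constant time.

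Sweeps alone give part~(a). To remove the logarithm for part~(b), we replace them by the following subroutine.

\begin{lemma}[Matching]\label{lem:matching}
There is a constant $\nu_0=\nu_0(c,d)$ with the following property. Given $Q\subseteq A$ with $\nu=|Q|\ge\nu_0$, one can compute in expected time $\Oh_{c,d}(\nu\max_{a\in Q}w(a))$ at least $\nu/10$ disjoint pairs in $Q$ of which every $b\in B$ crosses $\Oh_{c,d}(\nu^{1-1/d})$.
\end{lemma}

\subsection{Substitution in the main algorithm}

\begin{lemma}\label{lem:outer}
Let $f\ge1$. Suppose that a subroutine partitions any nonempty $Q\subseteq A$ into at most $\max\{1,0.9|Q|\}$ classes, with defect at most $f|Q|^{1-1/d}$, in (expected) time $\Oh(|Q|\max_{a\in Q}w(a))$. Then an order with crossing number $\Oh_d(fn^{1-1/d})$ can be computed in (expected) time $\Oh(\|\cS\|)$.
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg:main} with the batch sizes $s_j=2^{j-1}$, so that $s_r\le n$. In iteration $j$, apply the subroutine to $Q_j$, pass to representatives, and repeat until at most $s_{j-1}$ vertices remain. Since $|Q_j|\le4s_{j-1}$ and $0.9^{14}<1/4$, at most $14$ calls are needed. The reconstruction expands all stored partitions in reverse order. By Lemma~\ref{lem:expand}, the crossing number is at most
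\[
1+\sum_{j=2}^r28f\,2^{j(1-1/d)}=\Oh_d(fn^{1-1/d}).
\]
We have $|Q_j|\le4|I_{j-1}|$, and no vertex of $Q_j$ weighs more than a vertex of $I_{j-1}$. So iteration $j$ takes (expected) time $\Oh(w(I_{j-1}))$, and these terms add up to $\Oh(w(A))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For (a), let $\nu=|Q|$ and call $\textsc{Sweep}(Q,t)$ with
\[
t=\bigl\lceil(2c)^{1/d}\nu^{1-1/d}(1+\ln\nu)\bigr\rceil .
\]
If $t\ge\nu$, nothing is selected. Otherwise, Lemma~\ref{lem:sweep} shows that at most $(\nu/(2c))^{1/d}$ vertices are selected. In both cases there are at most $\max\{1,\nu/2\}$ classes. So Lemma~\ref{lem:outer} applies with $f=\Oh(c^{1/d}\log n)$.

For (b), return the partition $\{Q\}$ if $|Q|<\nu_0$. Otherwise, return the pairs of Lemma~\ref{lem:matching} together with the remaining vertices as singletons. This partition has at most $0.9|Q|$ classes, and the defect of $b$ is the number of pairs it crosses. So Lemma~\ref{lem:outer} applies with $f=\Oh_{c,d}(1)$.
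\end{proof}

It remains to prove Lemma~\ref{lem:matching}. We use the reweighting method~\cite{Wel88,CW89} and, like Csik\'os and Mustafa~\cite{CM26}, we take pairs from the cells of sets sampled according to their weights. A fresh sample in each round lets us apply Haussler's argument, which loses no logarithm. However, we cannot afford to read the sampled sets in every round. We therefore first compute a coarse partition. It gives each set a short description, and it also limits the number of crossings that a set can gain in one round.

\subsection{Construction of a coarse partition}

From now on, hidden constants may depend on $c$ and $d$, and $\nu=|Q|$ is sufficiently large. We restrict the incidence graph to $Q$ and keep one vertex of $B$ for each distinct nonempty trace on $Q$. Partition refinement does this in time $\Oh(w(Q))$. We continue to write $B$ and $N(\cdot)$ for the reduced graph. Put
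\[
\Delta=\max\bigl\{2,\max_{a\in Q}|N(a)|\bigr\},\qquad\ell=\lceil\log\Delta\rceil .
\]
It suffices to achieve expected time $\Oh(\nu\Delta)$.

If the family $\{N(a):a\in Q\}$ shatters $j\geq1$ vertices, then $2^j\le cj^d$. Its VC-dimension is therefore at most some integer constant $D\ge1$. The dual family $\{N(b):b\in B\}$ then has VC-dimension less than $2^{D+1}$~\cite{Ass83}. The Sauer--Shelah lemma~\cite{Sau72} now gives
\begin{equation}\label{eq:poly}
|B|\le\nu^{\Oh(1)}\qquad\text{and hence}\qquad\ell=\Oh(\log\nu).
\end{equation}

Write $\df_K$ for the defect with respect to the twin partition of $Q$ over $K$. The next lemma is the key step of Haussler's proof of the packing lemma~\cite{Hau95}, stated for independent sampling. The refined sampling of~\cite{DK26} rests on the same argument.

\begin{lemma}\label{lem:haussler}
Let $K$ contain each $b\in B$ independently with probability $p_b$. Then
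\[
\sum_{b\in B}p_b\,\EE[\df_K(b)]\le D\nu .
\]
\end{lemma}

\begin{proof}
We use the following fact~\cite{HLW94,Hau95}: the subgraph of a hypercube induced by a set of vectors of VC-dimension at most $D$ has an orientation with all out-degrees at most $D$.

Fix $K$, identify the twin classes over $K$ with their vectors in $\{0,1\}^K$, and consider the subgraph they induce. For $b\in K$, a twin class over $K\setminus\{b\}$ is either a single class over $K$, or the union of two classes joined by an edge in direction $b$. In the first case it contributes $0$ to $\df_{K\setminus\{b\}}(b)$. In the second it contributes the size of the smaller of the two classes. Charging each edge to its tail, we get
\[
\sum_{b\in K}\df_{K\setminus\{b\}}(b)\le D\nu .
\]
The event $b\in K$ is independent of $K\setminus\{b\}$. So the left-hand side has expectation $\sum_bp_b\,\EE[\df_{K\setminus\{b\}}(b)]$. Finally, $\df_K(b)\le\df_{K\setminus\{b\}}(b)$.
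\end{proof}

To bound all defects at once, we repeatedly sample from the sets whose defect is still too large, in the style of Clarkson~\cite{Cla95}.

\begin{lemma}\label{lem:coarse}
For every integer $1\le u\le\nu$, one can compute in expected time $\Oh(\nu\Delta)$ a set $C\subseteq B$ with $|C|\le4u\ell$, together with the twin partition of $Q$ over $C$, such that this partition has defect at most $2D\nu/u$.
\end{lemma}

\begin{proof}
Start with $C=\emptyset$. Before step $i=0,1,\dots$, let $B_i$ be the set of all $b$ with $\df_C(b)>2D\nu/u$, and let $e_i=\sum_{b\in B_i}|N(b)|$. Stop if $B_i$ is empty. Otherwise, add each $b\in B_i$ to $C$ independently with probability $p_b=\min\{1,u|N(b)|/e_i\}$, and refine the partition accordingly. Since $B_{i+1}\subseteq B_i$, the step takes time $\Oh(e_i)$.

Condition on the steps before step $i$. A vertex with $p_b=1$ does not belong to $B_{i+1}$. So, for the enlarged set $C$,
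\[
\frac{u\,e_{i+1}}{e_i}=\sum_{b\in B_{i+1}}p_b\le\frac{u}{2D\nu}\sum_{b\in B_i}p_b\df_C(b).
\]
Since $C$ contains the new sample, Lemma~\ref{lem:haussler} bounds the expectation of the right-hand side by $u/2$. Hence $\EE e_i\le2^{-i}\nu\Delta$ for all $i$, where $e_i=0$ after termination. The expected running time is thus $\Oh(\nu\Delta)$.

Every $b\in B_i$ has more than $2D\nu/u$ neighbors, so $\EE|B_i|\le u2^{\ell-i-1}$. In expectation, step $i$ therefore adds at most $\min\{u,u2^{\ell-i-1}\}$ vertices, and $\EE|C|\le u(\ell+1)\le2u\ell$. By Markov's inequality, $|C|\le4u\ell$ with probability at least $1/2$. We repeat the procedure independently until this holds.
\end{proof}

\subsection{Construction of the matching}

Set
\[
k=\left\lfloor\frac19\Bigl(\frac{\nu}{4c}\Bigr)^{1/d}\right\rfloor,\qquad
t=\Bigl\lceil\frac\nu k\Bigr\rceil,\qquad
z=\bigl\lceil\ell^{(d+1)/(d-1)}\bigr\rceil,
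\]
\[
\tau=16Dzt,\qquad T=16Dz\ell,\qquad\eta=\frac\ell t,\qquad\theta=\frac{4Dt}{T}.
\]
Then $t=\Theta(\nu^{1-1/d})$, and a twin partition over at most $9k$ vertices has at most $\nu/4$ classes. By~\eqref{eq:poly}, the numbers $\ell$, $z$, and $T$ are polylogarithmic in $\nu$. So for large $\nu$ we have $k\ge4z$ and $\ell\le T\le t$, and in particular $\eta\le1$. Note also that $\eta\tau/T=1$ and $\nu\le kt\le2\nu$.

A vertex $b$ with $|N(b)|\le t$ crosses at most $t$ pairs of any matching. We delete all such vertices from $B$. Afterwards $|B|\le\nu\Delta/t\le k\Delta$.

Next, apply Lemma~\ref{lem:coarse} with $u=\lfloor k/(4z)\rfloor\ge k/(8z)$. This gives a set $C$ with $|C|\le k\ell/z\le k$. Its twin partition $\cC$ satisfies
\begin{equation}\label{eq:coarse}
\df_\cC(b)\le\tau\ \text{ for all }b\in B,
\qquad
|\cC|\le c\Bigl(\frac{k\ell}{z}\Bigr)^d\le\nu\Bigl(\frac\ell z\Bigr)^d\le\frac{\nu}{\ell z}.
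\end{equation}
The last inequality is $z^{d-1}\ge\ell^{d+1}$. We keep $C$ fixed from now on.

An \emph{attempt} starts with an empty matching and performs rounds $i=0,\dots,T-1$. For every $b\in B$ it maintains the number $x_b$ of matched pairs that $b$ crosses. Round $i$ has three steps.

\begin{enumerate}
\item \textbf{Sampling.} For $b\in B$ let
\[
\omega_b=2^{\eta(x_b-i\theta)-\ell},\qquad p_b=\min\bigl\{1,2^{\lceil\log\omega_b\rceil}\bigr\}.
\]
Put each $b$ into $K_i$ independently with probability $p_b$.

\item \textbf{Pairing.} Compute the twin partition of $Q$ over $C\cup K_i$. Within each class, group the unmatched vertices into disjoint \emph{candidate pairs}, following a fixed order of $Q$ and leaving out at most one vertex.

\item \textbf{Thinning.} Add each candidate pair to the matching independently with probability $1/T$, and update the counters $x_b$.
\end{enumerate}

The attempt \emph{succeeds} if it ends with at least $\nu/10$ pairs and with $x_b\le(4D+4)t$ for all $b$. We first analyze attempts as described, and then implement them within the time bound.

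In a given round, let $m_b$ be the number of candidate pairs that $b$ crosses, and let $y_b$ be the increase of $x_b$. The candidate pairs are disjoint and lie within classes, so
\begin{equation}\label{eq:mb}
m_b\le\df_{C\cup K_i}(b)\le\min\{\tau,\df_{K_i}(b)\}.
\end{equation}
Given the candidates, $y_b$ is binomial with parameters $m_b$ and $1/T$. If $\omega_b\ge1$, then $b\in K_i$ and $m_b=0$. If $\omega_b<1$, then $\omega_b\le p_b$. In all cases $p_b\le2\omega_b$.

\begin{claim*}[Sample size]
In every round, $\EE|K_i|\le2k$.
\end{claim*}

\begin{proof}
Let $\Psi_i$ be the value of $\sum_b\omega_b$ in round $i$. It suffices to show $\EE\Psi_i\le k$, which we do by induction. We have $\Psi_0=2^{-\ell}|B|\le k$.

For $s\in[0,1]$ we have $2^s-1\le s$ and $e^s\le1+2s$. Since $\eta\le1$ and $\eta m_b/T\le\eta\tau/T=1$, conditioning on the past and on the candidates gives
\[
\EE\,2^{\eta y_b}=\Bigl(1+\frac{2^\eta-1}{T}\Bigr)^{m_b}\le e^{\eta m_b/T}\le1+\frac{2\eta m_b}{T}.
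\]
By~\eqref{eq:mb} and the remarks after it, $\omega_bm_b\le p_b\df_{K_i}(b)$. Conditioned on the earlier rounds, Lemma~\ref{lem:haussler} thus shows that $\sum_b\omega_bm_b$ has expectation at most $D\nu\le Dkt$. Therefore
\[
\EE\Psi_{i+1}\le2^{-\eta\theta}\Bigl(\EE\Psi_i+\frac{2\eta Dkt}{T}\Bigr)
\le2^{-\eta\theta}\Bigl(1+\frac{\eta\theta}{2}\Bigr)k\le k,
\]
where the last step uses $2^s\ge1+s/2$ for $s\ge0$.
\end{proof}

\begin{claim*}[Number of pairs]
With probability at least $1/8$, an attempt ends with at least $\nu/10$ pairs.
\end{claim*}

\begin{proof}
By Markov's inequality, $|K_i|>8k$ has probability at most $1/4$. If $|K_i|\le8k$, then $|C\cup K_i|\le9k$, and the partition of round $i$ has at most $\nu/4$ classes. Its expected number of classes is therefore at most $\nu/2$.

Let $\mu_i$ be the expected number of unmatched vertices after $i$ rounds. At most one unmatched vertex per class lies in no candidate pair, so $\mu_{i+1}\le\mu_i-(\mu_i-\nu/2)/T$. Hence
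\[
\mu_T-\frac\nu2\le\Bigl(1-\frac1T\Bigr)^T\frac\nu2\le\frac{\nu}{2e}.
\]
The expected number of pairs is thus at least $(1-1/e)\nu/4>0.15\nu$. There are never more than $0.5\nu$ pairs. If $p$ is the probability of reaching $0.1\nu$ pairs, then $0.15\le0.1+0.4p$, and so $p\ge1/8$.
\end{proof}

\begin{claim*}[Crossings]
With probability $1-o(1)$ as $\nu\to\infty$, an attempt ends with $x_b\le(4D+4)t$ for all $b\in B$.
\end{claim*}

\begin{proof}
In each round, $\EE\,2^{y_b}\le(1+1/T)^\tau\le e^{t/\ell}\le e^t$. Hence $\Pr[y_b>3t]\le(e/8)^t\le2^{-t}$. There are only $\nu^{\Oh(1)}$ choices of a vertex $b$ and a round. So with probability $1-o(1)$, all increments are at most $3t$.

Assume this, and consider the last round $i$ in which $x_b$ increases, if there is one. At its start we have $\omega_b<1$, that is, $x_b<i\theta+\ell/\eta\le4Dt+t$. The final value is at most $3t$ larger.
\end{proof}

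\begin{claim*}[Implementation]
After $\Oh(\nu\Delta)$ preprocessing, an attempt can be simulated in time $\Oh(\nu\Delta)$ so that the simulation aborts or deviates from the attempt with probability at most $1/32+o(1)$. The simulation always maintains a matching with correct counters.
\end{claim*}

\begin{proof}
For $b\in B$, let $\cC_b$ be the list of classes $P\in\cC$ with $|P\cap N(b)|>|P|/2$, and let
\[
J_b=N(b)\symdiff\bigcup_{P\in\cC_b}P .
\]
Both lists can be computed in time $\Oh(|N(b)|)$, because the classes in $\cC_b$ have total size at most $2|N(b)|$. We have $|J_b|=\df_\cC(b)\le\tau$. A class $P$ is incident with at most $\Delta|P|$ edges, so it occurs in at most $2\Delta$ of the lists $\cC_b$. Hence $\sum_b|\cC_b|\le2\Delta|\cC|$.

To carry out the pairing step, give each $b\in K_i$ a fresh random string of $3\lceil\log\nu\rceil$ bits. Keep an accumulator, initially zero, for each class of $\cC$ and each vertex of $Q$. Using exclusive or, add the string of $b$ to the accumulators of all members of $\cC_b$ and $J_b$. The \emph{fingerprint} of $a\in Q$ is the exclusive or of its own accumulator and that of its class. It equals the exclusive or of the strings of all $b\in N(a)\cap K_i$.

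A stable radix sort groups $Q$ by class of $\cC$ and fingerprint in time $\Oh(\nu)$. The result is the twin partition over $C\cup K_i$, unless two vertices with different neighborhoods in $K_i$ have the same fingerprint. This has probability at most $\nu^2\cdot\nu^{-3}$ per round, and so at most $T/\nu=o(1)$ in total.

We abort, before the pairing step, as soon as $\sum_i|K_i|$ exceeds $64kT$. By the first claim, the exact attempt exceeds this value with probability at most $1/32$. This gives the stated probability.

The exponent $\log\omega_b$ is a ratio of integers of $\Oh(\log\nu)$ bits and is at least $-(4D+1)\ell$. So each $b$ can be sampled in constant time. The counters are updated by scanning the adjacency lists of the newly matched vertices. This keeps them exact and takes time $\Oh(\nu\Delta)$ over the whole attempt. All other work takes time
\[
\Oh\bigl(T\nu+T|B|+T\Delta|\cC|+kT\tau\bigr).
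\]
Here $T|B|\le tk\Delta\le2\nu\Delta$, and $T\Delta|\cC|\le16D\nu\Delta$ by~\eqref{eq:coarse}. The remaining two terms are $\Oh(\nu z^2\ell)$. This is $\Oh(\nu\Delta)$, since $z^2\ell$ is polylogarithmic in $\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
By the last three claims, a simulated attempt succeeds with probability at least $1/8-1/32-o(1)$, which is at least $1/16$ for $\nu\ge\nu_0$. Success can be checked from the counters. We repeat independent attempts until one succeeds. Together with the reduction of $B$ and the computation of $C$, this takes expected time $\Oh(w(Q)+\nu\Delta)$.

The result has at least $\nu/10$ pairs. Every retained vertex of $B$ crosses at most $(4D+4)t=\Oh(\nu^{1-1/d})$ of them. Every other vertex of the original set $B$ has the same trace on $Q$ as a retained one, or has at most $t$ neighbors in $Q$, so it obeys the same bound.
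\end{proof}

\paragraph*{Use of generative AI}
This paper, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Ass83}
P.~Assouad.
Densit\'e et dimension.
\emph{Ann. Inst. Fourier}, 33(3):233--282, 1983.

\bibitem{BDPST26}
\'E.~Bonnet, J.~Duron, M.~Pilipczuk, M.~Soko{\l}owski, and S.~Toru\'nczyk.
Time-optimal APSP and matrix multiplication in classes of linear neighborhood complexity.
arXiv:2608.25212, 2026.

\bibitem{BDSZ25}
\'E.~Bonnet, J.~Duron, J.~Sylvester, and V.~Zamaraev.
Adjacency labeling schemes for small classes.
In \emph{ITCS}, 2025. arXiv:2409.04821.

\bibitem{BFLP24}
\'E.~Bonnet, F.~Foucaud, T.~Lehtil\"a, and A.~Parreau.
Neighbourhood complexity of graphs of bounded twin-width.
\emph{European J. Combin.}, 115, 2024.

\bibitem{CW89}
B.~Chazelle and E.~Welzl.
Quasi-optimal range searching in spaces of finite VC-dimension.
\emph{Discrete Comput. Geom.}, 4:467--489, 1989.

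\bibitem{Cla95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
\emph{J. ACM}, 42(2):488--499, 1995.

\bibitem{CG14}
C.~Crespelle and P.~Gambette.
(Nearly-)tight bounds on the contiguity and linearity of cographs.
\emph{Theoret. Comput. Sci.}, 522:1--12, 2014.

\bibitem{CM21}
M.~Csik\'os and N.~H. Mustafa.
Escaping the curse of spatial partitioning: Matchings with low crossing numbers and their applications.
In \emph{SoCG}, 2021.

\bibitem{CM26}
M.~Csik\'os and N.~H. Mustafa.
Low-crossing spanning paths via quasi-uniform sampling and their applications.
arXiv:2610.32806, 2026.

\bibitem{ms}
J.~Dreier, I.~Eleftheriadis, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, and S.~Toru\'nczyk.
First-order model checking on monadically stable graph classes.
In \emph{FOCS}, pages 21--30, 2024.

\bibitem{DK26}
J.~Dreier and C.~Kuske.
Randomized near-linear time computation of Welzl orders on graphs with linear neighborhood complexity.
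arXiv:2602.14625, 2026.

\bibitem{DMMPT26}
J.~Dreier, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, and S.~Toru\'nczyk.
Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes.
arXiv:2607.10941, 2026.

\bibitem{DHV20}
G.~Ducoffe, M.~Habib, and L.~Viennot.
Diameter computation on $H$-minor free graphs and graphs of bounded (distance) VC-dimension.
In \emph{SODA}, 2020.

\bibitem{DKP24}
L.~Duraj, F.~Konieczny, and K.~Pot\k{e}pa.
Better diameter algorithms for bounded VC-dimension graphs and geometric intersection graphs.
In \emph{ESA}, 2024.

\bibitem{HP09}
S.~Har-Peled.
Approximating spanning trees with low crossing number.
arXiv:0907.1131, 2009.

\bibitem{Hau95}
D.~Haussler.
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension.
\emph{J. Combin. Theory Ser. A}, 69(2):217--232, 1995.

\bibitem{HLW94}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth.
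Predicting $\{0,1\}$-functions on randomly drawn points.
\emph{Inform. and Comput.}, 115(2):248--292, 1994.

\bibitem{PT87}
R.~Paige and R.~E. Tarjan.
Three partition refinement algorithms.
\emph{SIAM J. Comput.}, 16(6):973--989, 1987.

\bibitem{RVS19}
F.~Reidl, F.~S\'anchez Villaamil, and K.~Stavropoulos.
Characterising bounded expansion by neighbourhood complexity.
\emph{European J. Combin.}, 75:152--168, 2019.

\bibitem{Sau72}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{SZZ26}
J.~Sylvester, V.~Zamaraev, and M.~Zhukovskii.
Small classes have linear neighbourhood complexity.
arXiv:2611.15299, 2026.

\bibitem{Wel88}
E.~Welzl.
Partition trees for triangle counting and other range searching problems.
In \emph{SoCG}, pages 23--33, 1988.

\end{thebibliography}
\end{document}
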